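\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Cantor}{{\{0,1\}^\N}}
\newcommand{\Fin}{{[\N]^{<\infty}}}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\BO}{\B_\Omega}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_\mathrm{fin}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
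\newcommand{\sm}{\setminus}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\EL}{(\mathsf{E})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Elusive sets and Borel covers]{Elusive sets, Martin's Axiom, and heredity for Borel covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the following statements follow from the Proper Forcing Axiom, and are consistent with Martin's Axiom relative to ZFC alone. Every set of reals of cardinality continuum whose Borel images in the Baire space are bounded contains a generalized Sierpi\'nski set for some Maharam submeasure. Every Hurewicz $\lambda$-set of strong measure zero has cardinality less than the continuum. Thus, Martin's Axiom does not imply that there is a hereditary $\gamma$-set, or a Borel-cover $\gamma$-set, of cardinality continuum. This solves a problem of Miller. From the Continuum Hypothesis, we construct a Borel-cover $\gamma$-set with a subset whose square is not Menger. This solves the heredity problem of Bartoszy\'nski--Tsaban and Miller, and the finite powers problem of Scheepers and Tsaban.
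\end{abstract}

\maketitle

\section{Introduction}

Our main results rest on a single notion of smallness. A \emph{set of reals} is a subset of the Cantor space $\Cantor$, and $\Clop$ is the countable family of all clopen subsets of this space.

\begin{defn}\label{elusive}
Let $K\sbst\Cantor$ be compact and $\cW\sbst\Clop$. The set $K$ \emph{avoids} $\cW$ if it is disjoint from some member of $\cW$. It \emph{escapes} $\cW$ if some clopen superset of $K$ is not in $\cW$.

For $\fA,\fM\sbst P(\Clop)$, a family $\cP$ of compact sets \emph{obeys $\fA$ on $\fM$} if each $K\in\cP$ avoids all members of $\fM\cap\fA$ and escapes all members of $\fM\sm\fA$.

A set of reals $X$ is \emph{elusive} if there is $\fA\sbst P(\Clop)$ with the following property: For each countable $\fM\sbst P(\Clop)$, there is a countable family $\cP$ of compact sets that obeys $\fA$ on $\fM$, such that $X\sm\bigcup\cP$ is countable.
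\end{defn}

Both avoiding and escaping pass to compact subsets. We will see that familiar combinations of covering properties make a set elusive, and that a forcing axiom bounds the cardinality of elusive sets.

The covering properties in question are selection principles \cite{coc1, coc2}. By a \emph{cover} of $X$ we mean a family whose union contains $X$, while none of its members does. It is an \emph{$\omega$-cover} if every finite subset of $X$ lies in one of its members, and a \emph{$\gamma$-cover} if it is infinite and every point of $X$ is omitted by only finitely many members. We write $\rmO,\Omega,\Gamma$ for the open covers, $\omega$-covers and $\gamma$-covers, and $\B,\BO,\BG$ for the countable Borel ones. The property $\sone(\mathscr{A},\mathscr{B})$ asserts that from any sequence of covers in $\mathscr{A}$ one can select one member of each, so as to form a cover in $\mathscr{B}$. In $\sfin(\mathscr{A},\mathscr{B})$, finitely many members may be selected from each cover.

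The properties $\sfin(\rmO,\rmO)$ and $\sone(\rmO,\rmO)$ are those of \emph{Menger} and \emph{Rothberger}. Sets satisfying $\sone(\Omega,\Gamma)$ are \emph{$\gamma$-sets} \cite{GN}, and sets satisfying $\sone(\BO,\BG)$ are \emph{Borel-cover $\gamma$-sets}. Figure \ref{diag} shows the implications among the Borel properties \cite{CBC}.

\begin{figure}[!htp]
$\xymatrix@R=12pt{
\sone(\BG,\BG)\ar[r] & \sone(\BG,\BO)\ar[r] & \sfin(\B,\B)\\
 & \sfin(\BO,\BO)\ar[u]\\
\sone(\BO,\BG)\ar[r]\ar[uu] & \sone(\BO,\BO)\ar[r]\ar[u] & \sone(\B,\B)\ar[uu]
}$
\caption{The Scheepers Diagram for Borel covers}\label{diag}
\end{figure}

Orenshtein and Tsaban \cite{OT} constructed $\gamma$-sets of cardinality $\fp$ from the weak hypothesis $\fp=\fb$, and analyzed when selection principles are hereditary. Their $\gamma$-sets, like the ones Galvin and Miller \cite{GM} had obtained from Martin's Axiom (MA), are concentrated on a countable subset. They are neither hereditary nor Borel-cover $\gamma$-sets. We show that this limitation belongs to the hypotheses and not to the constructions: Even MA does not remove it.

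\medskip

In Section \ref{forcingsec}, we prove that the Proper Forcing Axiom (PFA) implies the following statement, and that this statement is consistent relative to ZFC.
\begin{quote}
$\EL$\quad MA holds, $\fc=\aleph_2$, and every elusive set has cardinality at most $\aleph_1$.
\end{quote}

In Section \ref{sierpsec}, we obtain a basis theorem for the property $\sone(\BG,\BG)$. Under $\EL$, \emph{a set of reals has a subset of cardinality $\fc$ with this property if, and only if, it contains a generalized Sierpi\'nski set for some Maharam submeasure} (Theorem \ref{basis}).

In Section \ref{gammasec}, we prove that under $\EL$, \emph{the Borel-cover $\gamma$-sets, and also the hereditary $\gamma$-sets, are exactly the sets of cardinality less than $\fc$} (Theorem \ref{main}). This solves a problem of Miller \cite{Mil}. Moreover, every $\gamma$-set of cardinality $\fc$ then has a concentrated part.

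In Section \ref{heredsec}, we solve the two major problems on Borel covers that are singled out in \cite{OT}. Under the Continuum Hypothesis (CH), \emph{the properties $\sone(\BO,\BO)$ and $\sfin(\BO,\BO)$ are neither hereditary nor preserved by finite powers} (Corollary \ref{notHered}).

\subsection{Facts from the literature}\label{facts}
A set of reals $X$ is a \emph{$\sigma$-set} if its Borel subsets are $F_\sigma$ in $X$, and a \emph{$\lambda$-set} if its countable subsets are $G_\delta$ in $X$. It is \emph{Hurewicz} if each $G_\delta$ superset of $X$ contains a $\sigma$-compact superset of $X$; this is equivalent to the usual definition \cite[Theorem 5.7]{coc2}. It has \emph{strong measure zero} if for all $m_1,m_2,\dots\in\N$, there are binary strings $s_n$ of length $m_n$ such that the basic clopen sets $[s_n]$ cover $X$. Boundedness and domination in $\NN$ refer to eventual dominance, $\le^*$. We use the following facts.
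\begin{enumerate}
\item[(F1)] The Menger and Hurewicz properties pass to $F_\sigma$ subsets and to continuous images. Menger subsets of $\NN$ are not dominating. A set satisfies $\sfin(\Omega,\Omega)$ if, and only if, all of its finite powers are Menger \cite{coc2}.
\item[(F2)] Every $\gamma$-set is Hurewicz and Rothberger, and Rothberger sets have strong measure zero \cite{GN}. Each Borel property implies its open counterpart.
\item[(F3)] A set satisfies $\sone(\BG,\BG)$ if, and only if, all of its Borel images in $\NN$ are bounded. Such sets are Hurewicz $\sigma$-sets, and hence $\lambda$-sets \cite{CBC}.
\item[(F4)] The property $\sfin(\B,\B)$ is hereditary \cite{ideals}.
\item[(F5)] Sets of cardinality less than $\fp$ satisfy $\sone(\BO,\BG)$ \cite{CBC}. MA implies that $\fp=\fb=\fc$ \cite{Blass}.
\end{enumerate}

\section{Elusive sets and forcing axioms}\label{forcingsec}

In this section, we prove the following.

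\begin{thm}\label{axiom}
PFA implies $\EL$. If ZFC is consistent, then so is $\mathrm{ZFC}+\EL$.
\end{thm}

The idea is to specialize a sequence of $\sigma$-compact sets, in the way that Baumgartner, Malitz and Reinhardt \cite{BMR} specialize an Aronszajn tree.

\begin{defn}
Let $\cP_\xi$, $\xi<\omega_1$, be countable families of compact sets. Let $S=\{(\xi,K) : K\in\cP_\xi\}$, and write $K_s=K$ for $s=(\xi,K)\in S$. A \emph{coloring} is a partial function $p$ from $S$ to $\N$ such that $K_s\cap K_t=\emptyset$ whenever $s\neq t$ and $p(s)=p(t)$. The sequence $(\cP_\xi : \xi<\omega_1)$ is \emph{special} if it has a coloring defined on all of $S$.
\end{defn}

Compact sets are identified with their codes. Disjointness, avoiding and escaping are absolute, and a special sequence remains special in any extension that preserves $\aleph_1$.

\begin{lem}\label{small}
If $(\cP_\xi : \xi<\omega_1)$ is special and each $X\sm\bigcup\cP_\xi$ is countable, then $|X|\le\aleph_1$.
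\end{lem}
\begin{proof}
A point belongs to $K_s$ for at most one $s$ of each color, and thus to $\bigcup\cP_\xi$ for only countably many $\xi$. Hence, $X=\bigcup_{\xi<\omega_1}(X\sm\bigcup\cP_\xi)$.
\end{proof}

\begin{lem}\label{ccc}
Assume CH. Let $\fA\sbst P(\Clop)$, and let $\cF$ be a set of countable families of compact sets. Assume that for each countable $\fM\sbst P(\Clop)$, some member of $\cF$ obeys $\fA$ on $\fM$. Then there are a sequence $(\cP_\xi : \xi<\omega_1)$ of members of $\cF$ and a ccc poset $\bbQ$, of cardinality at most $\aleph_1$, forcing that this sequence is special.
\end{lem}
\begin{proof}
Enumerate $P(\Clop)=\{\cW_\eta : \eta<\omega_1\}$, and choose $\cP_\xi\in\cF$ obeying $\fA$ on $\{\cW_\eta : \eta<\xi\}$. Then for each $\cW\sbst\Clop$, the following holds for all but countably many $s\in S$: If $\cW\in\fA$ then $K_s$ avoids $\cW$, and if $\cW\notin\fA$ then $K_s$ escapes $\cW$.

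We claim that for all uncountable $A,B\sbst S$, there is a clopen set $W$ such that $K_s\sbst W$ for uncountably many $s\in A$, and $K_t\cap W=\emptyset$ for uncountably many $t\in B$. Let
$$\cW=\{W\in\Clop : K_s\sbst W\text{ for uncountably many }s\in A\}.$$
As $\Clop$ is countable, only countably many $s\in A$ have $K_s$ contained in a clopen set that is not in $\cW$. That is, $K_s$ escapes $\cW$ for only countably many $s\in A$. Therefore, $\cW\in\fA$. It follows that $K_t$ avoids $\cW$ for all but countably many $t\in B$, and a single $W\in\cW$ witnesses this for uncountably many $t$. The claim is proved.

Let $\bbQ$ be the set of finite colorings, ordered by extension. Any $s\in S$ can be added to the domain of a condition with an unused color, so $\bbQ$ adds a total coloring.

To see that $\bbQ$ is ccc, let $p_\alpha\in\bbQ$ for $\alpha<\omega_1$. We may assume that their domains form a $\Delta$-system with root $R$, that they agree on $R$, and that $\operatorname{dom}(p_\alpha)\sm R=\{s^1_\alpha,\dots,s^k_\alpha\}$ for a fixed $k$. Start with $I=J=\omega_1$. For each pair $i,j\le k$ in turn, apply the claim to $\{s^i_\alpha : \alpha\in I\}$ and $\{s^j_\beta : \beta\in J\}$, and shrink $I$ and $J$ accordingly. We end with uncountable $I$ and $J$ such that
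$$K_{s^i_\alpha}\cap K_{s^j_\beta}=\emptyset\qquad(\alpha\in I,\ \beta\in J,\ i,j\le k).$$
For distinct $\alpha\in I$ and $\beta\in J$, the function $p_\alpha\cup p_\beta$ is a coloring.
\end{proof}

For a set of reals $X$, let $\cF_X$ be the set of all countable families $\cP$ of compact sets such that $X\sm\bigcup\cP$ is countable.

\begin{proof}[Proof of Theorem \ref{axiom}]
Assume PFA. Then MA holds and $\fc=\aleph_2$ \cite{Vel92}. Let $X$ be elusive, as witnessed by $\fA$. Following a standard method \cite{Bau}, first collapse $\fc$ to $\aleph_1$ with countable conditions. This adds no countable sequences, and thus in the extension CH holds and the ground model sets $\fA$ and $\cF_X$ satisfy the hypothesis of Lemma \ref{ccc}. Force next with the poset $\bbQ$ of that lemma.

The two-step iteration is proper. For each $\xi<\omega_1$, the conditions deciding which member of $\cF_X$ is $\cP_\xi$ form a dense set. Fix in the ground model an enumeration of each member of $\cF_X$. For all $\xi$ and $n$, the conditions that also decide the color of the $n$-th member of $\cP_\xi$, if there is one, form a dense set. A filter meeting these $\aleph_1$ dense sets yields, in the ground model, a special sequence of members of $\cF_X$. By Lemma \ref{small}, $|X|\le\aleph_1$.

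For the second assertion, start with a model of GCH and $\lozenge(T)$, where $T=\{\alpha<\omega_2 : \operatorname{cf}(\alpha)=\omega_1\}$. We define a finite support iteration $(\bbP_\alpha : \alpha\le\omega_2)$ of ccc posets of cardinality at most $\aleph_1$, with intermediate models $V[G_\alpha]$. The stages outside $T$ are used for the usual bookkeeping. Thus, CH holds in $V[G_\alpha]$ for each $\alpha<\omega_2$, and MA and $\fc=\aleph_2$ hold in the final model.

The diamond sequence provides sets of reals $Z_\alpha\in V[G_\alpha]$, $\alpha\in T$, such that for each set of reals $Z$ in the final model, $Z_\alpha=Z\cap V[G_\alpha]$ for stationarily many $\alpha\in T$.\footnote{For each nice name $\tau$ for a real, fix an antichain $A_\tau$ maximal among the conditions forcing $\tau\in\dot Z$. Using a fixed enumeration of $H(\omega_2)$, code $\{(\tau,p) : p\in A_\tau\}$ by a subset of $\omega_2$. For all $\alpha\in T$ in some club, the part of this code below $\alpha$ codes a $\bbP_\alpha$-name for $\dot Z\cap V[G_\alpha]$. The diamond sequence guesses this part stationarily often, and ccc forcing preserves stationary sets.}
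Subsets of $\Clop$ and countable families of compact sets are coded by reals, so we may read $Z_\alpha$ as a pair $(\fA_\alpha,\cF_\alpha)$. At stage $\alpha\in T$, if this pair satisfies the hypothesis of Lemma \ref{ccc} in $V[G_\alpha]$, force with the poset provided by that lemma. Otherwise, force trivially.

In the final model, let $X$ be elusive, as witnessed by $\fA$. For each $\beta<\omega_2$, there are only $\aleph_1$ reals in $V[G_\beta]$. Hence, there is $f(\beta)<\omega_2$ such that for each countable $\fM$ coded in $V[G_\beta]$, some member of $\cF_X$ coded in $V[G_{f(\beta)}]$ obeys $\fA$ on $\fM$. Take $\alpha\in T$ that is closed under $f$, and at which the pair $(\fA,\cF_X)$ is guessed. Every real of $V[G_\alpha]$ appears at an earlier stage, so the hypothesis of Lemma \ref{ccc} holds at stage $\alpha$. Therefore, $\cF_X$ contains a special sequence, and $|X|\le\aleph_1$ by Lemma \ref{small}.
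\end{proof}

\section{Bounded Borel images and Sierpi\'nski sets}\label{sierpsec}

The sets satisfying $\sone(\BG,\BG)$ arise in several contexts. Tsaban and Zdomskyy \cite{hH} proved that they are the sets $X$ for which $C_p(X)$ is an Arhangel'ski\u{\i} $\alpha_1$ space, also known as QN-sets. All sets of cardinality less than $\fb$ are of this kind, and in Laver's model there are no others \cite{MT}. The classical larger examples are Sierpi\'nski sets. We prove that under $\EL$, every large example contains one, provided that we allow submeasures.

A \emph{Maharam submeasure} is a monotone and subadditive function $\nu$ from the Borel subsets of $\Cantor$ to $[0,\infty)$, such that $\nu(B_n)\to0$ whenever the sets $B_n$ decrease to $\emptyset$. Such a function is countably subadditive. It is \emph{diffuse} if it vanishes on points. A set is \emph{$\nu$-null} if it is contained in a Borel set $B$ with $\nu(B)=0$.

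\begin{defn}
A set of reals is \emph{$\nu$-Sierpi\'nski} if it has cardinality $\fc$, and has fewer than $\fc$ points in each $\nu$-null set.
\end{defn}

\begin{thm}\label{basis}
Assume $\EL$. For a set of reals $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a subset of cardinality $\fc$ satisfying $\sone(\BG,\BG)$.
\item There is a diffuse Maharam submeasure $\nu$ such that $X$ is not $\nu$-null.
\item There is a diffuse Maharam submeasure $\nu$ such that $X$ contains a $\nu$-Sierpi\'nski set.
\end{enumerate}
In particular, every set of reals of cardinality $\fc$ has an unbounded Borel image in $\NN$, or contains a $\nu$-Sierpi\'nski set for some such $\nu$.
\end{thm}

Theorem \ref{basis} is a counterpart, for sets of reals, of a theorem of Balcar--Jech--Paz\'ak \cite{BJP} and Veli\v{c}kovi\'c \cite{Vel05}: Under the P-ideal dichotomy, weakly distributive ccc complete Boolean algebras carry strictly positive continuous submeasures. In our situation no chain condition is given, and we have to find one. We then use the following ZFC result.

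A Boolean algebra has the \emph{$\sigma$-finite chain condition} if its nonzero elements can be covered by countably many sets, none containing an infinite antichain. A ccc complete Boolean algebra is \emph{weakly distributive} if for all partitions of unity $\{b_{n,m} : m\in\N\}$, $n\in\N$, there is $g\in\NN$ with $\bigvee_k\bigwedge_{n\ge k}\bigvee_{m\le g(n)}b_{n,m}=1$.

\begin{thm}[Todor\v{c}evi\'c \cite{Tod}]\label{tod}
Every weakly distributive complete Boolean algebra with the $\sigma$-finite chain condition carries a strictly positive continuous submeasure.
\end{thm}

The main part of Theorem \ref{basis} is a dichotomy that needs no special hypothesis.

\begin{thm}\label{dicho}
Assume that $X$ satisfies $\sone(\BG,\BG)$. Then $X$ is elusive, or there is a diffuse Maharam submeasure $\nu$ such that $X$ is not $\nu$-null.
\end{thm}
\begin{proof}
We use (F3) throughout. Call a sequence of sets \emph{point-finite} if each point of $X$ belongs to only finitely many of its terms. Let $\fA$ be the set of all $\cW\sbst\Clop$ that contain a point-finite infinite sequence, with repetitions allowed.

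Assume that $X$ is not elusive. Then there is a countable $\fM$ such that no member of $\cF_X$ obeys $\fA$ on $\fM$. Let $\cJ$ consist of the Borel sets $B\sbst\Cantor$ such that all but countably many points of $B\cap X$ can be covered by countably many compact sets, each escaping all members of $\fM\sm\fA$. This is a $\sigma$-ideal. It contains the singletons, and the Borel sets disjoint from $X$. Let $\mathbb{B}$ be the quotient of the Borel algebra of $\Cantor$ by $\cJ$.

\smallskip
\emph{Step 1: $\Cantor\notin\cJ$.}
Assume that compact sets $K_1,K_2,\dots$ witness that $\Cantor\in\cJ$. By the choice of $\fM$, the set $\fM\cap\fA$ is nonempty. Enumerate it as $\{\cW_j : j\in\N\}$, and choose a point-finite sequence $(W^j_i : i\in\N)$ in each $\cW_j$. For $x\in X$, let $\Psi(x)(j)$ be the least $m$ such that $x\notin W^j_i$ for all $i\ge m$. The map $\Psi$ is Borel, so its image is bounded by some $g\in\NN$. The compact sets
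$$D_m=\Cantor\sm\bigcup_{j}W^j_{\max\{g(j),m\}}\qquad(m\in\N)$$
avoid each $\cW_j$. They cover $X$, since for each $x\in X$ there is $m$ such that $\Psi(x)(j)\le\max\{g(j),m\}$ for all $j$. Thus, $\{K_n\cap D_m : n,m\in\N\}$ belongs to $\cF_X$ and obeys $\fA$ on $\fM$, a contradiction.

\smallskip
For $\cW\in\fM\sm\fA$, call a Borel set $B$ \emph{$\cW$-large} if there is a compact set $K$ that does not escape $\cW$, with $K\cap X\sbst B$. Borel supersets of $\cW$-large sets are $\cW$-large.

\smallskip
\emph{Step 2: There is no infinite sequence of pairwise disjoint $\cW$-large sets.}
Otherwise, there are compact sets $K_1,K_2,\dots$, none escaping $\cW$, such that each point of $X$ belongs to at most one of them. Write each $K_i$ as a decreasing intersection $\bigcap_mW_{i,m}$ of clopen sets. All sets $W_{i,m}$ are in $\cW$. For $x\in X$, let $\Psi(x)(i)$ be the least $m$ with $x\notin W_{i,m}$ if $x\notin K_i$, and $0$ otherwise. Let $g$ bound the image of this Borel map. For each $x\in X$ and all large $i$, we have $x\notin K_i$ and $\Psi(x)(i)\le g(i)$, so $x\notin W_{i,g(i)}$. Thus, $(W_{i,g(i)} : i\in\N)$ is point-finite, contradicting $\cW\notin\fA$.

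\smallskip
\emph{Step 3: $\mathbb{B}$ has the $\sigma$-finite chain condition.}
Let $B\notin\cJ$ be Borel. As $X$ is a $\sigma$-set, $B\cap X=\bigcup_n(K_n\cap X)$ for some compact sets $K_n$. Since $B\notin\cJ$, one of them fails to escape some $\cW\in\fM\sm\fA$. Then $B$ is $\cW$-large.

For $\cW\in\fM\sm\fA$, let $\mathbb{B}_\cW$ be the set of nonzero $b\in\mathbb{B}$ such that \emph{all} Borel representatives of $b$ are $\cW$-large. Suppose that some nonzero $b$ is in no $\mathbb{B}_\cW$. For each $\cW\in\fM\sm\fA$, choose a representative of $b$ that is not $\cW$-large. The intersection of these countably many sets represents $b$, and is not $\cW$-large for any $\cW$. This contradicts the previous paragraph.

Thus, the sets $\mathbb{B}_\cW$ cover the nonzero elements. A countable antichain has pairwise disjoint representatives, so by Step 2 no $\mathbb{B}_\cW$ contains an infinite antichain. In particular, the $\sigma$-complete algebra $\mathbb{B}$ is ccc, and hence complete.

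\smallskip
\emph{Step 4: $\mathbb{B}$ is weakly distributive.}
Represent the given partitions of unity by Borel partitions $\{B_{n,m} : m\in\N\}$ of $\Cantor$. Let $\Psi(x)(n)$ be the $m$ such that $x\in B_{n,m}$, and let $g$ bound $\Psi[X]$. The set $\bigcup_k\bigcap_{n\ge k}\bigcup_{m\le g(n)}B_{n,m}$ contains $X$, so its complement is in $\cJ$.

\smallskip
By Theorem \ref{tod}, $\mathbb{B}$ carries a strictly positive continuous submeasure. Composing it with the quotient map, we obtain a Maharam submeasure $\nu$ whose null Borel sets are exactly the members of $\cJ$. In particular, $\nu$ is diffuse. If $B$ is a Borel superset of $X$, then its complement is in $\cJ$, and by Step 1, $B\notin\cJ$. Thus, $X$ is not $\nu$-null.
\end{proof}

We also need the Martin--Solovay argument for the additivity of measure, which applies to submeasures as well.

\begin{lem}[folklore]\label{add}
Assume MA, and let $\nu$ be a Maharam submeasure. The union of fewer than $\fc$ many $\nu$-null sets is $\nu$-null.
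\end{lem}
\begin{proof}
Consider the Borel sets $B$ such that for each $\epsilon>0$, there are a closed $F\sbst B$ and an open $U\supseteq B$ with $\nu(U\sm F)<\epsilon$. By the continuity of $\nu$, they form a $\sigma$-algebra, and it contains $\Clop$. Thus, null sets have open supersets of arbitrarily small submeasure.

Fix $\epsilon>0$, and force with the open sets $U$ with $\nu(U)<\epsilon$, larger sets being stronger conditions. For each such $U$, there are a rational $\delta>0$ and a clopen $L\sbst U$ with $\nu(U)+\delta<\epsilon$ and $\nu(U\sm L)<\delta$. Conditions with the same $\delta$ and $L$ are compatible, so the poset is ccc. For each null set, the conditions containing it are dense. By MA, there is a directed family of conditions whose union contains all given null sets. This union is the union of an increasing sequence of conditions, so its submeasure is at most $\epsilon$.
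\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
$(1)\Impl(2)$ By $\EL$, the given subset is not elusive. Apply Theorem \ref{dicho}.

$(2)\Impl(3)$ Enumerate the $\nu$-null Borel sets as $N_\alpha$, $\alpha<\fc$. By Lemma \ref{add}, we can choose distinct points $y_\alpha\in X\sm\bigcup_{\beta\le\alpha}N_\beta$. They form a $\nu$-Sierpi\'nski set.

$(3)\Impl(1)$ Let $Y$ be $\nu$-Sierpi\'nski. Each Borel map from $Y$ to $\NN$ extends to a Borel map $\Psi$ on $\Cantor$. Choose $g\in\NN$ such that $\nu(\{x : \Psi(x)(n)>g(n)\})<2^{-n}$ for all $n$. The set $\{x : \Psi(x)\not\le^* g\}$ is $\nu$-null, so it contains fewer than $\fc=\fb$ points of $Y$. Hence, $\Psi[Y]$ is bounded.
\end{proof}

\begin{rem}
Measures do not suffice in Theorem \ref{basis}. Talagrand \cite{Tal} constructed a Maharam submeasure that is not equivalent to a measure, where \emph{equivalent} means having the same null sets. Remove from the space a maximal disjoint family of positive Borel sets on which it is equivalent to a measure. What remains is a nonzero diffuse Maharam submeasure $\nu$, such that each finite Borel measure is concentrated on a $\nu$-null set. Under MA, $\nu$-Sierpi\'nski sets exist, satisfy $\sone(\BG,\BG)$, and are null for all diffuse finite Borel measures.
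\end{rem}

\section{$\gamma$-sets of cardinality continuum}\label{gammasec}

Galvin and Miller \cite{GM} proved that MA provides a $\gamma$-set of cardinality $\fc$. Their paper also contains Todor\v{c}evi\'c's construction, from $\lozenge$, of an uncountable set all of whose subsets are $\gamma$-sets. Uncountable Borel-cover $\gamma$-sets exist under CH \cite{Rec, Brendle, Mil}. The other CH examples for Figure \ref{diag} surveyed in \cite[\S4]{OPiT} carry over to MA. For Borel-cover $\gamma$-sets, this was left open in \cite[Question 5]{Mil}, and again in \cite[Problem 4.2]{OPiT}.

\begin{prob}[Miller \cite{Mil}]\label{MilProb}
Assuming MA, must there be a Borel-cover $\gamma$-set of cardinality $\fc$?
\end{prob}

The answer is negative, even for a much weaker property.

\begin{thm}\label{lambda}
Every Hurewicz $\lambda$-set of strong measure zero is elusive.
\end{thm}
\begin{proof}
Let $X$ be such a set. A \emph{transversal} of a family of sets is a set that meets each of its members. The compactness argument in the next lemma is similar to the one in the Galvin--Mycielski--Solovay Theorem (see \cite{BJ}).

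\begin{lem}\label{light}
Let $\cK$ be a family of compact sets with no countable transversal. There is an open set $O\supseteq X$ such that each compact subset of $O$ is disjoint from some member of $\cK$.
\end{lem}
\begin{proof}
Call a clopen set $L$ \emph{light} if the family $\{K\in\cK : K\cap L=\emptyset\}$ has no countable transversal. In particular, this family is then nonempty. The empty set is light, and so are the clopen subsets of a light set.

Let $L$ be light and $x\in\Cantor$. Then $L\cup[x{\restriction}m]$ is light for some $m$. Indeed, otherwise let $T_m$ be a countable transversal witnessing the failure for $m$. Each $K\in\cK$ disjoint from $L$ either contains $x$, or is disjoint from some $L\cup[x{\restriction}m]$. Thus, it meets the countable set $\{x\}\cup\bigcup_mT_m$, a contradiction. By compactness, there is $m(L)$ such that $L\cup[s]$ is light for all strings $s$ of length at least $m(L)$.

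Define $m_n$ recursively, as the maximum of $m(L)$ over the finitely many sets $L=\bigcup_{i<n}[s_i]$, where each $s_i$ has length $m_i$. By induction, all of these sets are light. As $X$ has strong measure zero, there are strings $s_n$ of length $m_n$ such that $O=\bigcup_n[s_n]$ contains $X$. Each compact subset of $O$ is contained in a light set.
\end{proof}

For $\cW\sbst\Clop$, let $\cK(\cW)$ be the family of compact sets that do not escape $\cW$. Let $\fA$ be the set of all $\cW$ such that $\cK(\cW)$ has no countable transversal.

Let $\fM\sbst P(\Clop)$ be countable. Take a countable set $C$ that is a transversal of $\cK(\cW)$ for all $\cW\in\fM\sm\fA$. For $\cW\in\fM\cap\fA$, let $O_\cW$ be the open set provided by Lemma \ref{light} for $\cK(\cW)$. As $X$ is a $\lambda$-set, $X\sm C$ is $F_\sigma$ in $X$, and is thus Hurewicz. It is contained in the $G_\delta$ set
$$G=(\Cantor\sm C)\cap\bigcap_{\cW\in\fM\cap\fA}O_\cW.$$
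Therefore, it is covered by a countable family $\cP$ of compact subsets of $G$.

Let $K\in\cP$. If $\cW\in\fM\sm\fA$, then $K\notin\cK(\cW)$, because $K\cap C=\emptyset$. That is, $K$ escapes $\cW$. If $\cW\in\fM\cap\fA$, then $K$ is disjoint from some $K'\in\cK(\cW)$, and hence from some clopen $W\supseteq K'$. As $K'$ does not escape $\cW$, we have $W\in\cW$, so $K$ avoids $\cW$. Thus, $\cP$ obeys $\fA$ on $\fM$.
\end{proof}

\begin{thm}\label{main}
Assume $\EL$. For a set of reals $X$, the following are equivalent:
\begin{enumerate}
\item $|X|<\fc$.
\item $X$ is a Borel-cover $\gamma$-set.
\item All subsets of $X$ are $\gamma$-sets.
\item $X$ is a $\gamma$-set and a $\lambda$-set.
\item $X$ satisfies $\sone(\BG,\BG)$ and $\sone(\B,\B)$.
\item $C_p(X)$ is a Fr\'echet--Urysohn $\alpha_1$ space.
\item $X$ is a Hurewicz $\lambda$-set of strong measure zero.
\end{enumerate}
\end{thm}
\begin{proof}
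By (F5), (1) implies (2) and (3).

If (3) holds and $C\sbst X$ is countable, then $X\sm C$ is Hurewicz, and is thus contained in a $\sigma$-compact set disjoint from $C$. Hence, (3) implies (4).

By \cite{GN} and \cite{hH}, (6) says that $X$ is a $\gamma$-set satisfying $\sone(\BG,\BG)$. Thus, (2) implies (5) and (6). By (F2) and (F3), each of (4), (5) and (6) implies (7).

Finally, (7) implies (1) by Theorem \ref{lambda} and $\EL$.
\end{proof}

Theorems \ref{axiom} and \ref{main} solve Problem \ref{MilProb}.

\begin{cor}
It is consistent that MA holds and there is neither a Borel-cover $\gamma$-set nor a hereditary $\gamma$-set of cardinality $\fc$.\qed
\end{cor}

None of the three conditions in item (7) can be dropped. Under MA, a $\gamma$-set of cardinality $\fc$ is Hurewicz and has strong measure zero, a Sierpi\'nski set for the product measure is a Hurewicz $\lambda$-set, and an unbounded $\le^*$-increasing sequence of length $\fc$ of infinite subsets of $\N$ is a $\lambda$-set of strong measure zero.

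Bukovsk\'y, Rec\l{}aw and Repick\'y \cite[Problem 7.9]{BRR} asked whether a $\gamma$-set that is a $\sigma$-set is hereditarily a $\gamma$-set. Miller \cite{Mil} refuted this under CH, and Orenshtein and Tsaban \cite{OT} found the additional condition needed for a ZFC characterization. By Theorem \ref{main}, under PFA the original question has a positive answer.

Next, we see that the concentration present in the $\gamma$-sets of \cite{GM, OT} cannot be avoided.

\begin{cor}\label{conc}
Assume $\EL$, and let $X$ be a $\gamma$-set of cardinality $\fc$. There are a countable $D\sbst X$ and a set $Y\sbst X$ of cardinality $\fc$, such that $|Y\sm U|<\fc$ for each open $U\supseteq D$.
\end{cor}
\begin{proof}
By Theorem \ref{main}, some $D=\{d_n : n\in\N\}\sbst X$ is not $G_\delta$ in $X$. Given fewer than $\fb$ open supersets $U$ of $D$, there is $g\in\NN$ such that for each of them, $[d_n{\restriction}g(n)]\sbst U$ for all but finitely many $n$. Their intersection thus contains the $G_\delta$ set
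$$\bigcap_{k,m}\Bigl(\bigcup_{n<k}[d_n{\restriction}m]\cup\bigcup_{n\ge k}[d_n{\restriction}g(n)]\Bigr)\supseteq D,$$
and therefore a point of $X\sm D$. Enumerate the open supersets of $D$ as $U_\alpha$, $\alpha<\fc$. As $\fb=\fc$, we can recursively choose $y_\alpha\in X\sm D$ in all of the open sets $U_\beta\sm\{y_\beta\}$, $\beta<\alpha$. Let $Y=\{y_\alpha : \alpha<\fc\}$.
\end{proof}

Our last application concerns the parametrized Cicho\'n diagram of Pawlikowski and Rec\l{}aw \cite{PR}. Under $\EL$, its two additivity classes contain only sets of cardinality less than $\fc$.

\begin{cor}
Assume $\EL$, and let $X$ be a set of reals of cardinality $\fc$. There is a Borel set $H\sbst\Cantor\times\Cantor$ such that all vertical sections $H_x$ are meager, but $\bigcup_{x\in X}H_x$ is not. The same holds with ``of measure zero'' in place of ``meager''.
\end{cor}
\begin{proof}
If the assertion fails for measure, then it fails for category, and if it fails for category, then all Borel images of $X$ in $\NN$ are bounded (\cite{PR}; see \cite[\S3]{Bar}). In that case, the algebraic sum $X+M$ is meager for each meager $F_\sigma$ set $M$. By the Galvin--Mycielski--Solovay Theorem, $X$ has strong measure zero. By (F3) and Theorem \ref{main}, $|X|<\fc$.
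\end{proof}

Our method is specific to $\fc=\aleph_2$. We do not know whether MA together with $\fc>\aleph_2$ implies that there is a Borel-cover $\gamma$-set of cardinality $\fc$.

\section{Heredity and finite powers}\label{heredsec}

Bartoszy\'nski and Tsaban \cite{ideals} proved that the properties in the top row of Figure \ref{diag}, as well as $\sone(\B,\B)$, are hereditary. Miller \cite{Mil} proved that under CH, $\sone(\BO,\BG)$ is not. Two properties remained.

\begin{prob}[Bartoszy\'nski--Tsaban \cite{ideals}, Miller \cite{Mil}]\label{HerProb}
Does $\sone(\BO,\BO)$ pass to arbitrary subsets? Does $\sfin(\BO,\BO)$?
\end{prob}

For open covers, the three properties that select from $\omega$-covers to obtain $\omega$-covers or $\gamma$-covers are preserved by finite powers \cite{coc2}. The Borel case is Problem 50 of \cite{CBC}.

\begin{prob}[Scheepers--Tsaban \cite{CBC}]\label{PowProb}
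Which of $\sone(\BO,\BG)$, $\sone(\BO,\BO)$ and $\sfin(\BO,\BO)$, if any, is preserved by finite powers?
\end{prob}

These are also Problems 6.1, 6.3 and 6.4 of \cite{OPiT}. One example answers all of them. We identify $\Cantor$ with $P(\N)$, write $+$ for symmetric difference, and write $a\as b$ when $a\sm b$ is finite. Infinite subsets of $\N$ are identified with their increasing enumerations.

\begin{thm}\label{example}
Assume CH. There are sets $Y\sbst X\sbst P(\N)$ such that $X$ satisfies $\sone(\BO,\BG)$, but $Y^2$ is not Menger.
\end{thm}
\begin{proof}
The construction is in the line of \cite{GM, Brendle, Mil}, and uses Silver's conditions modulo finite changes. The additional point is that the sum of two representatives of distinct classes modulo finite can be made to grow arbitrarily fast.

A \emph{cube} is a set of the form
$$Q(c,a)=\{x\sbst\N : x+c\as a\},$$
where $c,a\sbst\N$ and $a$ is infinite. Finite changes of $c$ and $a$ do not affect the cube, and $Q(c',a')\sbst Q(c,a)$ if, and only if, $a'\as a$ and $c'+c\as a$.

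\begin{lem}\label{limit}
The intersection of a decreasing sequence of cubes $Q(c_n,a_n)$ contains a cube.
\end{lem}
\begin{proof}
By successive finite changes, we may assume that $a_{n+1}\sbst a_n\sm\{\min a_n\}$ and $c_{n+1}+c_n\sbst a_n$ for all $n$. Then the sets $c_n$ converge to a set $c$, and $c+c_n\sbst a_n$ for all $n$. Take $Q(c,\{\min a_n : n\in\N\})$.
\end{proof}

\begin{lem}\label{step}
Let $Q$ be a cube, $Z\sbst P(\N)$ be countable, $g\in\NN$ be increasing, and $\cU_1,\cU_2,\dots$ be countable families of Borel subsets of $P(\N)$. There is a cube $Q(x,a)\sbst Q$, with $x\notin Z$, such that:
\begin{enumerate}
\item $g\le^* d$ for each infinite $d\as a$.
\item If for each $n$, every finite subset of $Z\cup(x+\Fin)$ is contained in a member of $\cU_n$, then there are $U_n\in\cU_n$ such that every point of $Z\cup Q(x,a)$ belongs to $U_n$ for all but finitely many $n$.
\end{enumerate}
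\end{lem}
\begin{proof}
Let $Q=Q(c,e)$. The countably many Borel functions
$$z\mapsto\chi_U(c+s+z)\qquad\Bigl(U\in\bigcup_n\cU_n,\ s\in\Fin\Bigr)$$
on $P(e)$ have continuous restrictions to some comeager set $G\sbst P(e)$. There are $w\sbst e$ and a partition of $e$ into finite sets, such that each $z\sbst e$ that agrees with $w$ on infinitely many parts belongs to $G$ \cite{BJ}. Let $b$ be the union of every second part. Then $w+P(b)\sbst G$.

Choose $x\in(c+w+P(b))\sm Z$. Since $x+P(b)=c+w+P(b)$, each of the functions $z\mapsto\chi_U(x+s+z)$ is continuous on $P(b)$.

We choose elements $k_0<k_1<\cdots$ of $b$ with $k_n\ge g(2n)$, and let $a=\{k_0,k_1,\dots\}$. Then $Q(x,a)\sbst Q$. If $d\as a$ is infinite, then for some $r$ and all large $n$, we have $d(n)\ge k_{n-r}\ge g(2n-2r)\ge g(n)$. This gives (1).

If the hypothesis of (2) holds, we make the choices as follows. Write $Z$ as an increasing union of finite sets $F_n$. Given $k_{n-1}$, take $U_n\in\cU_n$ that contains $F_n$ and all points $x+s$ with $s\sbst[0,k_{n-1}]$. By continuity at $z=\emptyset$, we can take $k_n$ so large that
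$$x+s+z\in U_n\quad\text{whenever } s\sbst[0,k_{n-1}]\text{ and }z\sbst b\cap[k_n,\infty).$$
Each point of $Z$ belongs to all but finitely many $U_n$. If $y\in Q(x,a)$, then for all large $n$, the elements of $y+x$ above $k_{n-1}$ belong to $\{k_n,k_{n+1},\dots\}$, and thus $y\in U_n$.
\end{proof}

Using CH, list in order type $\omega_1$ all sequences $(\cU^\alpha_n : n\in\N)$ of countable families of Borel sets, and all increasing functions $g_\alpha\in\NN$. We define cubes $Q(x_\alpha,a_\alpha)$, decreasing with $\alpha<\omega_1$. At step $\alpha$, Lemma \ref{limit} provides a cube $Q$ contained in all earlier ones. Apply Lemma \ref{step} to $Q$, $Z_\alpha=\bigcup_{\beta<\alpha}(x_\beta+\Fin)$, $g_\alpha$ and $(\cU^\alpha_n : n\in\N)$, to obtain $Q(x_\alpha,a_\alpha)$. Let
$$Y=\{x_\alpha : \alpha<\omega_1\},\qquad X=Y+\Fin.$$
For each $\alpha$, we have $X\sbst Z_\alpha\cup Q(x_\alpha,a_\alpha)$.

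A sequence of countable Borel $\omega$-covers of $X$ is listed at some step $\alpha$, and the hypothesis of Lemma \ref{step}(2) holds at that step. The selected sets $U_n$ are such that each point of $X$ belongs to all but finitely many of them. None of them contains $X$, so none is selected infinitely often. Hence, they form a $\gamma$-cover, and $X$ satisfies $\sone(\BO,\BG)$.

As $x_\alpha\notin Z_\alpha$ for all $\alpha$, the sum of any two distinct points of $Y$ is infinite. Thus, $(x,y)\mapsto x+y$ is a continuous map into $\NN$ on the $F_\sigma$ subset $\{(x,y)\in Y^2 : x\neq y\}$ of $Y^2$. Since $x_{\alpha+1}+x_\alpha\as a_\alpha$, we have $g_\alpha\le^* x_{\alpha+1}+x_\alpha$ for each $\alpha$. The image of this map is therefore dominating, and by (F1), $Y^2$ is not Menger.
\end{proof}

\begin{cor}\label{notHered}
Assume CH. None of the properties $\sone(\BO,\BG)$, $\sone(\BO,\BO)$ and $\sfin(\BO,\BO)$ is hereditary, and none of them is preserved by squares.
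\end{cor}
\begin{proof}
The set $X$ of Theorem \ref{example} has all three properties. By (F1), its subset $Y$ does not satisfy $\sfin(\Omega,\Omega)$. As $Y^2\sbst X^2$, by (F4) the set $X^2$ does not satisfy $\sfin(\B,\B)$.
\end{proof}

Orenshtein and Tsaban \cite{OT} proved that the group generated by a $\gamma$-set is a $\gamma$-set. The Borel analogue fails badly.

\begin{cor}
Assume CH. There is a Borel-cover $\gamma$-set that generates a subgroup of $P(\N)$ with none of the properties in Figure \ref{diag}.
\end{cor}
\begin{proof}
The group generated by $X$ contains the dominating set $\{x_{\alpha+1}+x_\alpha : \alpha<\omega_1\}$. Apply (F1) and (F4).
\end{proof}

Some hypothesis beyond ZFC is needed in Corollary \ref{notHered}.

\begin{cor}
Both questions in Problem \ref{HerProb} are independent of ZFC. Whether $\sone(\BO,\BG)$ is hereditary, and whether it is preserved by finite powers, are independent of $\mathrm{ZFC}+\mathrm{MA}$.
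\end{cor}
\begin{proof}
CH implies MA, and gives negative answers throughout. Under $\EL$, Theorem \ref{main} shows that $\sone(\BO,\BG)$ is preserved by subsets and by finite products. Under Borel's Conjecture, only countable sets satisfy $\sone(\BO,\BO)$.

For $\sfin(\BO,\BO)$, work in Miller's model, where Zdomskyy \cite{Zd} proved that finite products of Menger sets of reals are Menger. Let $X$ satisfy $\sfin(\B,\B)$, and let $\{U_{n,m} : m\in\N\}$, $n\in\N$, be Borel $\omega$-covers of $X$. The image of $X$ under the Borel map $x\mapsto\{(n,m) : x\in U_{n,m}\}$ is Menger. By Zdomskyy's theorem and (F1), it satisfies $\sfin(\Omega,\Omega)$. The given covers are the preimages of clopen $\omega$-covers of this image, so $X$ satisfies $\sfin(\BO,\BO)$. Thus, $\sfin(\BO,\BO)=\sfin(\B,\B)$ in this model, and (F4) applies.
\end{proof}

\end{document}
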